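\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\tout}[1]{\mathit{to}[#1]}
\newcommand{\zone}{\mathit{zone}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}

\begin{document}

\title{Active Learning with Timers:\\ Noisy Timers Are Easy, Exact Timers Are Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a polynomial-time algorithm for learning Mealy machines with any fixed number of timers, provided that timer durations are subject to a small, smooth random jitter. It returns a predictor for every test of bounded length, and its cost depends neither on the timer constants nor on the zone graph. Exact timers admit no such algorithm. We prove unconditionally that learning a machine with two timers takes exponential time, so the dependence on the zone graph in the algorithm of Bruy\`ere et al.\ cannot be removed. Under a standard cryptographic assumption, no other form of hypothesis gives polynomial time either, and two-clock timed automata are hard to learn even when their zone graph is no larger than the automaton. The last result separates clocks from timers.
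\end{abstract}

\section{Introduction}

Many systems that we would like to analyze come without a model. \emph{Active automata learning} builds one by experiment: a learner sends inputs to a black box, records the outputs, and revises its hypothesis whenever it is shown a counterexample~\cite{Angluin87,Vaandrager17}. For Mealy machines this takes polynomial time. A comparable algorithm for systems whose behavior depends on time has been sought for more than twenty years.

Most proposals learn deterministic \emph{timed automata} (DTAs)~\cite{AlurD94}, which measure time with clocks. Grinchtein et al.~\cite{GJL04} learn a class of event-recording automata with a number of queries polynomial in a zone graph and in the value of the largest constant. Later algorithms handle one clock~\cite{An20,Xu22,Doveri26} or arbitrarily many~\cite{Waga23,Teng24}, the latter at an exponential cost in the worst case. Verwer et al.~\cite{Verwer11} showed that two clocks rule out passive identification from polynomial data, because the shortest informative words can be exponentially long. This argument does not apply to query learning, where the running time may depend on the length of the counterexamples.

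A second approach replaces clocks by \emph{timers}, whose expiry can be observed. Machines with one timer~\cite{VEB23} or with local timers~\cite{Kogel23} can be learned efficiently. Bruy\`ere et al.~\cite{BGPSV} treat \emph{Mealy machines with timers} (MMTs) in general. For a fixed number of timers their algorithm is polynomial, but in the size of the \emph{zone machine}, which can be exponentially larger than the target. Moreover, it finds the cause of a timeout from the fractional part of its time stamp, so timers and measurements have to be exact. This leaves three questions. Can the zone machine be avoided? Can we learn a system whose timers are inexact, as physical timers are? And are timers really easier to learn than clocks?

Our main contribution is to show that the first two questions answer each other: the zone machine cannot be avoided for exact timers, and it can be for inexact ones. Suppose that every timer duration is multiplied by an independent random factor close to one. For any fixed number of timers, we then learn the behavior of the system in polynomial time (Theorem~\ref{thm:main}). The constants may be arbitrary reals, races are allowed, a transition may start several timers, and timeouts may be silent. The learner never measures a time stamp. What it returns is a \emph{predictor} and not an MMT: a polynomial-time procedure that gives the success probability of every test of bounded length, up to an additive error. To our knowledge, this is the first polynomial-time guarantee for learning systems with several inexact timers. Earlier work on such systems learns passively, in the limit~\cite{Pedro12}.

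With exact timers, two timers already force exponential time on every learner that outputs MMTs (Theorem~\ref{thm:two}). This needs no complexity assumption and holds with short counterexamples. Theorem~\ref{thm:crypto} excludes polynomial time for all other hypotheses, predictors included, under a cryptographic assumption. It also answers the third question: for two clocks, unlike two timers, a small zone graph does not help.

Several of our tools are borrowed. Learning a function from the rank of its Hankel matrix goes back to work on multiplicity automata~\cite{Beimel00}. The linear program and the determinant argument of Section~\ref{sec:algo} are adapted from Golowich, Liu, and Shetty~\cite{GLS25}, who learn low-rank language models from approximate values (see also~\cite{LiuMoitra25}). We need a worst-case version and prove it in full. The new ingredient there is the rank bound of Lemma~\ref{lem:rank}. The lower bounds use the repetition trick of Pitt and Warmuth~\cite{PittW90}, the storage of a counter in a difference of clocks~\cite{FJ15}, and the communication complexity of equality~\cite{KN97}. They follow the patterns of~\cite{Angluin90} and~\cite{AngluinK95}. The new ingredients there are the two machines of Section~\ref{sec:lower}, which make the learner's own experiments useless.

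\section{Mealy Machines with Timers}

We use the model of~\cite{BPSV23,BGPSV}, over finite sets $I$ of inputs and $O$ of outputs.

\begin{definition}[MMT]
An \emph{MMT} $\M$ has finite sets $Q$ of states and $X$ of timers, an initial state $q_0$, and a set $\chi(q)\subseteq X$ of \emph{active} timers for each state $q$, with $\chi(q_0)=\emptyset$. An \emph{action} is an input or a timeout $\tout{x}$. A partial transition function maps a state and an action to a successor, an output, and at most one \emph{update} $x:=c$, where $c$ is a positive integer. A $\tout{x}$-transition requires $x$ to be active and may update only $x$. Each timer that is active in the successor is updated by the transition or was active before it.
\end{definition}

The \emph{size} of $\M$ counts constants in binary. All our machines are complete: every input, and every timeout that can occur, has a transition.

\subsection{Exact Semantics}

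Active timers decrease at rate one and may not become negative. The action $\tout{x}$ is possible when $x$ is zero, and inputs are always possible. The \emph{timed trace} of a timed run lists its delays, actions, and outputs, without the names of the timers. A sequence of transitions from $q_0$ is a \emph{feasible run} if some timed run follows it. Its \emph{symbolic word} lists its actions, each $\tout{x}$ being replaced by the pair $(c,j)$ such that the latest update of $x$ was $x:=c$, in the $j$-th transition. The machine is \emph{race-avoiding} if every feasible run is followed by a timed run with positive delays in which a timer is zero only at its own timeout.

The \emph{zone} of a feasible run is the set of timer valuations that can occur after it. The \emph{zone machine} $\zone(\M)$ has as states the pairs formed by the last state and the zone of a feasible run. It behaves like $\M$, and all its runs are feasible~\cite[Lemma~1]{BGPSV}.

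\subsection{Semantics with Jitter}

The algorithm applies to a larger class. In an \emph{extended machine}, constants are positive reals, any transition may update any set of timers, and timeout transitions may be \emph{silent}, that is, invisible. We require that every active timer has a timeout transition, which restarts or deactivates it, and that there is no cycle of silent transitions.

\begin{definition}[Jitter]
Under \emph{jitter} $f$, an update $x:=c$ sets $x$ to $c\xi$, where $\xi$ is drawn afresh from a probability density $f$ on $(0,\infty)$. For $\kappa\geq1$, the jitter is \emph{$\kappa$-smooth} if $f$ is infinitely differentiable and, for all $j\geq1$ and $T>0$,
\[
\mathrm{(J1)}\ \int|f^{(j)}|\leq (j!)^2\kappa^j,\qquad
\mathrm{(J2)}\ \int t\,|f'(t)|\,dt\leq\kappa,\qquad
\mathrm{(J3)}\ \Pr[\xi>T]\leq 2e^{-T/\kappa}.
\]
\end{definition}

For $\sigma\leq1/2$, the normal law with mean $1$ and deviation $\sigma$, conditioned on being positive, is $O(1/\sigma)$-smooth. So is the bounded jitter on $(1-\sigma,1+\sigma)$ with density proportional to $\exp(-\sigma^2/(\sigma^2-(t-1)^2))$. Both facts follow from the standard derivative bounds for these functions. Simultaneous events have probability zero.

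An experiment starts in $q_0$ and proceeds in steps. In a step $(d,a)$ with $a\in I\cup\{\bot\}$, the tester waits for time $d\xi$, where $\xi$ is again a fresh draw from $f$. If a visible timeout with output $o$ occurs meanwhile, the step ends at once with \emph{response} $(\mathit{to},o)$. Otherwise the tester applies $a$ and the response is the resulting output. For $a=\bot$, it applies nothing and the response is $\bot$.

\begin{definition}[Test]
A \emph{test} is a sequence of triples $(d,a,r)$, where $(d,a)$ is a step and $r$ is a response or the wildcard $*$. It is \emph{passed} if each step gives the required response. We write $G(w)$ for the probability that the test $w$ is passed.
\end{definition}

We fix a length $\ell$ and a power of two $\Lambda$, and consider tests of length $\ell$ with delays in $[1/\Lambda,\Lambda]$. Shorter tests are padded with $(1,\bot,*)$. Tests without wildcards give the probabilities of whole response sequences. Tests with wildcards give, for instance, the distribution of the last response.

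\begin{example}
Suppose that the input \emph{send} sets $x:=2$ and that $\tout{x}$ outputs \emph{retry}. The test $(1,\mathit{send},*)\,(3,\bot,(\mathit{to},\mathit{retry}))$ is passed with probability $\Pr[2\xi<3\xi']$. For bounded jitter with $\sigma<1/5$, this is $1$.
\end{example}

Extended machines also implement DTAs with $k$ clocks, started by an initial input. The state records between which two consecutive guard constants each clock lies, and one silent timer per clock signals the passage to the next interval. For fixed $k$, this increases the size only polynomially.

\subsection{Learning framework}

We work in Angluin's framework~\cite{Angluin87}. Under jitter, the learner has two queries:
\begin{description}
\item[Test query.] The teacher runs a test once and reports whether it was passed.
\item[Equivalence query.] The learner submits a function $\Hy$ on tests. The teacher returns a test $w$ with $|\Hy(w)-G(w)|>\eps$, or \textbf{yes} if there is none.
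\end{description}

For exact timers we allow all queries of~\cite{BGPSV}. An \emph{observation query} asks for the timed trace produced by a timed input word (ties being resolved by a fixed rule), for the outputs along a symbolic word, or for the timeouts that can extend a symbolic word. An equivalence query submits an MMT. It is compared with the target either on timed traces or on the symbolic words and outputs of feasible runs. Theorem~\ref{thm:two} covers both versions.

As usual, a learner is \emph{polynomial} if, at every moment, the time it has used is polynomial in the size of the target and in the longest counterexample so far. We compare our results with the following one~\cite[Theorem~1 and Lemma~1]{BGPSV}: for a fixed number of timers, $\M$ can be learned from symbolic queries in time polynomial in $|I|$, the number of states of $\zone(\M)$, and the length of the longest counterexample.

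\section{Learning algorithm}\label{sec:algo}

We first state the guarantee. The notation $\widetilde O$ hides polylogarithmic factors in $n$, $\ell$, $\kappa$, and $1/\eps$. Constants may depend on $k$.

\begin{theorem}\label{thm:main}
Fix $k$. There is a learner that is given $n,\ell,\Lambda,\kappa$ and $\eps,\delta\in(0,1)$, and has the following property for every extended machine with at most $k$ timers, $n$ states, and $n$ distinct constants, under every $\kappa$-smooth jitter. With probability at least $1-\delta$, it returns a hypothesis $\Hy$ such that
\[
|\Hy(w)-G(w)|\leq\eps\quad\text{for every test } w .
\]
It asks $\widetilde O(\ell\,n^{k+1}\kappa^{2k})$ equivalence queries. The number of test queries, the running time, and the time to evaluate $\Hy$ are polynomial in $n$, $\ell$, $\kappa$, $|I|$, $|O|$, $\log\Lambda$, $1/\eps$, and $\log(1/\delta)$.
\end{theorem}

For bounded jitter, the theorem also gives exact information about the ideal machine. If the outcome of a test is the same for all factors in $[1-\sigma,1+\sigma]$, then $G(w)\in\bits$, and for $\eps=1/3$ we obtain this outcome by rounding $\Hy(w)$.

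\subsection{Observation table}

We begin by making the alphabet finite. Let $J=\lceil2\ell\kappa/\eps\rceil$, and round each delay down to a number $2^j(1+i/J)$ with integers $j$ and $0\leq i<J$. Let $\Gamma$ be the set of triples with rounded delays. Its size is polynomial in the parameters of Theorem~\ref{thm:main}. The next two lemmas are proved in Appendix~\ref{app:rank}.

\begin{lemma}\label{lem:round}
Rounding a test changes $G$ by at most $\eps/2$.
\end{lemma}

For $w\in\Gamma^\ell$, we write $w_{\leq i}$, $w_{<i}$, and $w_{>i}$ for the obvious prefixes and suffix. Cutting all tests at position $i$ gives a matrix $G_i(u,v)=G(uv)$, with $u\in\Gamma^i$ and $v\in\Gamma^{\ell-i}$. Jitter makes this matrix very close to one of small rank.

\begin{lemma}\label{lem:rank}
For every $\tau\in(0,1)$ and every $i$, the matrix $G_i$ is entrywise within $\tau$ of a matrix of rank at most
\[
N(\tau)=O\bigl(n^{k+1}\kappa^{2k}\log^{3k}(2\ell n/\tau)\bigr).
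\]
\end{lemma}

The logarithmic dependence on $\tau$ is essential. Discretizing the timers gives a rank of order $\tau^{-k}$. This would be useless below, where $\tau$ must be smaller than the inverse square of the rank.

The learner has a budget $R$, to be chosen later, and sets $\tau=\eps/(34\ell R^2)$. It maintains a nonempty set $S\subseteq\Gamma^\ell$ of at most $R$ tests. Its \emph{table} holds an estimate $\widehat G$ of $G$ for each test
\[
s_{<i}\,\gamma\,s'_{>i}\qquad(s,s'\in S,\ \gamma\in\Gamma,\ 1\leq i\leq\ell).
\]
The table is \emph{accurate} if all estimates are within $\tau$ of the true values.

\subsection{Hypothesis construction}

To evaluate $\Hy$ on a test, round it to a word $w=w_1\cdots w_\ell\in\Gamma^\ell$. We try to express each prefix of $w$ as a combination of the prefixes in $S$, consistently from one position to the next. That is, we look for vectors $\lambda_0,\dots,\lambda_\ell\in\mathbb R^S$ with $\|\lambda_i\|_1\leq R$ and $\sum_s\lambda_0(s)=1$ such that, for all $1\leq i\leq\ell$ and $s'\in S$,
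\begin{equation}\label{eq:lp}
\Bigl|\sum_{s}\lambda_{i-1}(s)\,\widehat G(s_{<i}\,w_i\,s'_{>i})-\sum_{s}\lambda_i(s)\,\widehat G(s_{\leq i}\,s'_{>i})\Bigr|\leq8R\tau .
\end{equation}
This is a linear program over the table. If it has a solution, we take the one found by a fixed polynomial-time solver and put $\Hy(w)=\sum_s\lambda_\ell(s)\widehat G(s)$. Otherwise $\Hy(w)=0$. No queries are needed for this.

The following notion is used only in the analysis.

\begin{definition}[Covered test]\label{def:cover}
The set $S$ \emph{covers} $w\in\Gamma^\ell$ if for each $1\leq i\leq\ell$ there are $p_i,p'_i\in\mathbb R^S$ with $\|p_i\|_1,\|p'_i\|_1\leq R$ such that, for all $u\in\Gamma^i$ and $v\in\Gamma^{\ell-i}$,
\begin{align*}
\Bigl|G(w_{\leq i}\,v)-\sum_s p_i(s)\,G(s_{\leq i}\,v)\Bigr|&\leq3R\tau,\\
\Bigl|G(u\,w_{>i})-\sum_s p'_i(s)\,G(u\,s_{>i})\Bigr|&\leq3R\tau .
\end{align*}
\end{definition}

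The hypothesis is right on covered tests, and uncovered tests cannot keep appearing. Appendix~\ref{app:lp} proves both statements.

\begin{lemma}\label{lem:sound}
If the table is accurate and $S$ covers $w$, then $|\Hy(w)-G(w)|\leq\eps/2$.
\end{lemma}

\begin{lemma}\label{lem:progress}
Let $N=N(\tau)$ and $w^1,\dots,w^R\in\Gamma^\ell$. If no $w^j$ with $j\geq2$ is covered by $\{w^1,\dots,w^{j-1}\}$, then $R-1\leq2\ell N\log_2(1+16RN/\tau^2)$.
\end{lemma}

\subsection{Main loop}

The learner chooses $R$ so that the inequality of Lemma~\ref{lem:progress} fails. By Lemma~\ref{lem:rank}, its right-hand side is at most $\ell n^{k+1}\kappa^{2k}$ times a polynomial in $\log(2\ell n\kappa R/\eps)$. So some $R=\widetilde O(\ell n^{k+1}\kappa^{2k})$ will do. Starting with one arbitrary test in $S$, the learner repeats the following while $|S|<R$.
\begin{description}
\item[Completion.] Estimate each missing entry of the table by the frequency of success in $\lceil\tau^{-2}\ln(2R^2\ell|\Gamma|/\delta)\rceil$ test queries.
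\item[Hypothesis and equivalence.] Submit $\Hy$. If the answer is \textbf{yes}, return $\Hy$. Otherwise, round the counterexample and add it to $S$.
\end{description}

\begin{proof}[of Theorem~\ref{thm:main}]
At most $R^2\ell|\Gamma|$ entries are estimated, each from fresh experiments. By Hoeffding's inequality and a union bound, the table stays accurate with probability at least $1-\delta$. Assume that it does. By Lemma~\ref{lem:round}, each rounded counterexample $w$ satisfies $|\Hy(w)-G(w)|>\eps/2$. By Lemma~\ref{lem:sound}, $S$ does not cover it, and in particular $w\notin S$. By Lemma~\ref{lem:progress} and the choice of $R$, the set $S$ never reaches size $R$. Hence the teacher answers \textbf{yes} after fewer than $R$ equivalence queries. All other bounds follow because $R$, $1/\tau$, and $|\Gamma|$ are polynomial.\qed
\end{proof}

The usual reduction~\cite{Angluin87} replaces equivalence queries by tests drawn from an arbitrary distribution. In each round, draw $O(\log(R/\delta)/\eps)$ tests and estimate each to within $\eps/4$. A test whose estimate differs from $\Hy$ by more than $5\eps/4$ is a counterexample. If there is none, then with high probability $\Hy$ is within $3\eps/2$ of $G$ outside a set of measure $\eps$. In this form the algorithm needs only the black box and a source of tests.

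\section{Lower bounds}\label{sec:lower}

We return to exact timers and ordinary MMTs. In the first theorem, the learner may be randomized and need only succeed with probability $2/3$. Its computations are free: we charge only for queries and for the states of its hypotheses, which may have any number of timers.

\begin{theorem}\label{thm:two}
Consider race-avoiding MMTs with two timers, two inputs, and two outputs.
\begin{enumerate}
\item Learning such machines with $n$ states and $O(n)$-bit constants takes time $2^{\Omega(n^{1/3})}$, even with counterexamples of length $O(n)$.
\item Let $Z$ be any function. The machines of size at most $n$ whose zone machine has at most $Z(n)$ states can be learned from symbolic queries, in time polynomial in $n$ and the counterexample length, if and only if $Z$ is bounded by a polynomial.
\end{enumerate}
\end{theorem}

The ``if'' direction of the second item is the result of~\cite{BGPSV}. The ``only if'' direction shows that no weaker bound on the zone machine suffices.

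The next theorem assumes \emph{pseudorandom functions in} $\mathrm{NC}^1$. These are keyed functions $F_s:\bits^m\to\bits$, with circuits of fan-in two and depth $O(\log m)$, that no probabilistic polynomial-time algorithm with oracle access distinguishes from a random function. They exist under the decisional Diffie--Hellman assumption, or if factoring Blum integers is hard~\cite{NaorR04}. A hypothesis may now be any description of a set of timed traces or timed words whose membership problem is solvable in polynomial time. DTAs are learned from membership and equivalence queries.

\begin{theorem}\label{thm:crypto}
If there are pseudorandom functions in $\mathrm{NC}^1$, then neither of the following classes has a polynomial learner, whatever its hypotheses:
\begin{enumerate}
\item race-avoiding MMTs with two timers;
\item acyclic DTAs with two clocks in which all paths to a location are feasible and lead to the same zone.
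\end{enumerate}
The first item also holds for the queries of Theorem~\ref{thm:main} without jitter, with $\eps=1/3$.
\end{theorem}

In the second item, the zone graph is the automaton itself. By~\cite{BGPSV}, the corresponding class of two-timer machines does have a polynomial learner.

\subsection{Two timers as a memory}\label{sec:memory}

Fix $m,t\geq1$ and let $L=mt$. A \emph{program} $A$ of \emph{width} $W$ is a deterministic automaton with $W$ states whose transition function may depend on the position. It reads a word $z\in\bits^L$ and returns a verdict $A(z)\in\bits$. We build a machine that receives $w\in\bits^m$ and runs $A$ on the $t$-fold repetition $w^t$. The repetitions are produced by the timers, so the learner cannot tamper with them.

For a bit $b$, let $\langle b\rangle=2b-1$. For $1\leq i\leq L$ and $1\leq j\leq m$, put
\[
K=2^{L+3},\qquad e_i=2^{L-i+1},\qquad B_j=\sum_{i\equiv j\ (\mathrm{mod}\ m)}e_i .
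\]
Given $w$, let $z=w^t$ and $V_i=\sum_{h=i}^{L}\langle z_h\rangle e_h$, with $V_{L+1}=0$. Since $\sum_{h>i}e_h=e_i-2$, we have
\begin{equation}\label{eq:digits}
V_1=\sum_{j}\langle w_j\rangle B_j
\qquad\text{and}\qquad
2\leq\langle z_i\rangle V_i\leq2e_i-2\quad(1\leq i\leq L).
\end{equation}

The machine $\M[A]$ has timers $x,y$ and $I=O=\bits$. It goes through three phases. Any action that is not listed leads to a sink without active timers, and all outputs but one are $0$.
\begin{description}
\item[Start.] An input $0$ sets $x:=1$. A second input $0$ sets $y:=(m+1)K$. Then $\tout{x}$ sets $x:=K$.
\item[Write.] For $j=1,\dots,m$, the machine takes an input $w_j$ and then $\tout{x}$, which sets $x:=K-\langle w_j\rangle B_j$.
\item[Read.] For $i=1,\dots,L$, the machine takes one timeout of each timer, in either order. Let $b=1$ if $x$ comes first and $b=0$ otherwise. The timeouts set $x:=K$ and $y:=K-\langle b\rangle e_i$, and $b$ is fed to $A$. The very last timeout instead outputs the verdict of $A$ and enters the sink.
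\end{description}

\begin{example}
Let $m=t=2$, so that $(e_1,\dots,e_4)=(16,8,4,2)$, $B_1=20$, and $B_2=10$. Take $w=10$, and let the second input come half a time unit after the first. At the start of the four read rounds, $y-x$ equals $9.5$, $-6.5$, $1.5$, and $-2.5$. The timers $x,y,x,y$ come first, and $A$ receives $1010$.
\end{example}

\begin{lemma}\label{lem:memory}
The machine $\M[A]$ is race-avoiding, has $O(LW)$ states and $O(L)$-bit constants, and $\zone(\M[A])$ has $O(L2^m)$ states. For each $w$, exactly one feasible run $\pi_w$ completes the three phases with data $w$, and its last output is $A(w^t)$. Each observation query can be answered in polynomial time from at most one value $A(w^t)$, for a word $w$ that does not depend on $A$.
\end{lemma}

For Theorem~\ref{thm:two}, split $w$ into halves $u$ and $v$, and let $A$ compare $t$ secret hash values of $u$ and $v$. On any given $w$, almost all such programs return the answer to ``is $u=v$?''. The teacher can therefore pretend for a long time that the target tests equality, which no small MMT does. Appendix~\ref{app:two} contains the proofs.

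\subsection{Clocks}

With clocks, the events that timers would produce are supplied by the learner. They form two chains, and the memory is the offset between the chains. If the automaton admits every initial offset in a large interval, then every sequence of bits can be read from memory, and the zone graph collapses.

The learner, however, cannot use this freedom. The word begins with events that are assigned to the two chains by a secret pattern. When the offset is zero, these events are evenly spaced and reveal nothing. To try any other offset, the learner has to guess the whole pattern. Timers cannot hide such a pattern, because the machine produces the timeouts itself. Appendix~\ref{app:crypto} gives the construction and proves Theorem~\ref{thm:crypto}.

\section{Future work}

The main question left open is whether, under jitter, one can output in polynomial time an MMT that is correct on all tests whose outcome the jitter does not affect. Our predictor is not an automaton, and its guarantee is additive and limited to tests of a given length. We also do not know whether Theorem~\ref{thm:main} holds for densities with jumps, such as the uniform one. The polynomial bounds have high degree and the algorithm has not been implemented. Finally, it would be interesting to separate clocks from timers without a cryptographic assumption.

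\appendix

\section{Proofs of Lemmas~\ref{lem:round} and~\ref{lem:rank}}\label{app:rank}

\begin{proof}[of Lemma~\ref{lem:round}]
For $\rho\geq1$, the variables $\xi$ and $\xi/\rho$ have densities $f(t)$ and $\rho f(\rho t)$. By (J2),
\[
\int|\rho f(\rho t)-f(t)|\,dt\leq\int_1^\rho\!\!\int|f(st)+stf'(st)|\,dt\,ds\leq(1+\kappa)(\rho-1)\leq2\kappa(\rho-1).
\]
So the waiting times for two delays with ratio $\rho$ can be coupled to be equal except with probability $\kappa(\rho-1)$. Rounding changes each of the $\ell$ delays by a ratio of at most $1+1/J$. All draws are independent, so the two experiments can be coupled to agree except with probability $\ell\kappa/J\leq\eps/2$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:rank}]
Put $\eta=\tau/(3k\ell n)$ and $F(a)=\Pr[\xi>a]$. When $F(a)>0$, the density of $\xi-a$ given $\xi>a$ is $f_a(r)=f(a+r)/F(a)$, for $r>0$.

\smallskip\noindent\emph{One timer.}
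Let $s=\lceil2\log_2(1/\eta)\rceil$, $h=1/(2s\kappa)$, and $T=\kappa\ln(2/\eta)$. Let $E$ be the family of functions $r\mapsto f^{(j)}(a_0+r)$ on $(0,\infty)$, where $0\leq j<s$ and $a_0\in h\mathbb N\cap[0,T]$. Then
\[
|E|\leq s(T/h+1)=O(\kappa^2\log^3(1/\eta)).
\]
Suppose that $F(a)\geq\eta$. By (J3) we have $a\leq T$, so $a=a_0+b$ with $a_0$ as above and $0\leq b<h$. Taylor's formula with integral remainder and (J1) give
\[
\Bigl\|f(a+\cdot)-\sum_{j<s}\frac{b^j}{j!}f^{(j)}(a_0+\cdot)\Bigr\|_1
\leq\frac{h^s}{s!}\|f^{(s)}\|_1\leq(hs\kappa)^s=2^{-s}\leq\eta^2 .
\]
Dividing by $F(a)$, we obtain $g_a$ in the span of $E$ with $\|f_a-g_a\|_1\leq\eta$. Its coefficients are bounded measurable functions of $a$.

\smallskip\noindent\emph{The state at a cut.}
There is no silent cycle, so a step contains at most $n$ transitions. Attach an independent draw to each of the at most $k\ell n$ pairs of a transition number and a timer, and one to each wait of the tester.

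Run the prefix $u$. At its end the machine is in a state $q$, and each $x\in\chi(q)$ was last started with a constant $c_x$ and a draw $\xi_x$. Let $a_x$ be the time since that start, divided by $c_x$. Fix one of the finitely many possible sequences of events during $u$. The times of these events are functions of the draws of those timers and waits that expired. So the draws $\xi_x$ with $x\in\chi(q)$ enter the condition ``this sequence occurs'' only through the inequalities $\xi_x>a_x$. Given the sequence and the times, the variables $r_x=\xi_x-a_x$ are therefore independent, with densities $f_{a_x}$.

Let $\Psi_v(q,c,r)\in[0,1]$ be the probability of passing $v$ from $q$ when each $x$ has remaining time $c_xr_x$. We have shown that
\begin{equation}\label{eq:cut}
G(uv)=\mathbb E\Bigl[\mathbf 1_{u\text{ passed}}\int\Psi_v(q,c,r)\prod_{x\in\chi(q)}f_{a_x}(r_x)\,dr\Bigr].
\end{equation}

\smallskip\noindent\emph{The approximation.}
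Define $C(u,v)$ by making two changes in~\eqref{eq:cut}. First, discard the event that $F(a_x)<\eta$ for some $x\in\chi(q)$. On this event $F(\xi_x)<\eta$, which happens for each draw with probability $\eta$. So this change costs at most $k\ell n\eta$. Second, replace each $f_{a_x}$ by $g_{a_x}$. The product changes by at most $(1+\eta)^k-1\leq2k\eta$ in $L^1$. Hence $|C(u,v)-G(uv)|\leq3k\ell n\eta=\tau$.

Now expand each $g_{a_x}$ in the family $E$. This writes $C(u,v)$ as a sum over the choices of a state $q$ and, for each $x\in\chi(q)$, of a constant $c_x$ and a function $\varphi_x\in E$. Each term is the product of an expectation that depends only on $u$ and of $\int\Psi_v(q,c,r)\prod_x\varphi_x(r_x)\,dr$, which depends only on $v$. So $C$ has rank at most $n(n|E|)^k$.\qed
\end{proof}

\section{Proofs of Lemmas~\ref{lem:sound} and~\ref{lem:progress}}\label{app:lp}

\begin{proof}[of Lemma~\ref{lem:sound}]
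Take $p_i$ and $p'_i$ from Definition~\ref{def:cover}. Let $\lambda_0$ be any unit coordinate vector and $\lambda_i=p_i$ for $i\geq1$. Each of the two sums in~\eqref{eq:lp} is then within $R\tau+3R\tau$ of $G(w_{\leq i}\,s'_{>i})$. So the linear program is feasible.

Now let $(\lambda_i)$ be any solution. For $v\in\Gamma^{\ell-i}$, put
\[
D_i(v)=\sum_s\lambda_{i-1}(s)\,G(s_{<i}\,w_i\,v)-\sum_s\lambda_i(s)\,G(s_{\leq i}\,v).
\]
By~\eqref{eq:lp} and the accuracy of the table, $|D_i(s'_{>i})|\leq10R\tau$ for all $s'\in S$. Moreover, $D_i$ is a combination of rows of $G_i$ whose coefficients have total absolute value at most $2R$. The second inequality of Definition~\ref{def:cover} thus gives
\[
|D_i(w_{>i})|\leq\Bigl|\sum_{s'}p'_i(s')\,D_i(s'_{>i})\Bigr|+2R\cdot3R\tau\leq16R^2\tau .
\]
The sum of the $D_i(w_{>i})$ over $1\leq i\leq\ell$ telescopes. As $\sum_s\lambda_0(s)=1$, it equals $G(w)-\sum_s\lambda_\ell(s)G(s)$. Therefore
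\[
|\Hy(w)-G(w)|\leq16\ell R^2\tau+R\tau\leq17\ell R^2\tau=\eps/2 .
\]
This is the required bound.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:progress}]
Let $C_i$ be the approximation of $G_i$ from Lemma~\ref{lem:rank}. Its entries lie in $[-2,2]$. Among its square submatrices of order $\mathrm{rank}(C_i)$, choose one with the largest absolute determinant. By Cramer's rule, each row of $C_i$ is a combination of the chosen rows with coefficients in $[-1,1]$. Hence $C_i(u,v)=\alpha_i(u)^\top\beta_i(v)$ for vectors in $\mathbb R^N$ of Euclidean norm at most $2\sqrt N$.

Put $\rho=\tau/(2\sqrt N)$. For each of the $2\ell$ maps $\phi(w)=\alpha_i(w_{\leq i})$ and $\phi(w)=\beta_i(w_{>i})$, and for a set $S$ of at most $R$ tests, define
\[
M_\phi=\rho^2\,\mathrm{Id}+\sum_{s\in S}\phi(s)\phi(s)^\top .
\]
Suppose that $z=\phi(w)$ satisfies $z^\top M_\phi^{-1}z\leq1$. Let $y=M_\phi^{-1}z$ and $p(s)=\phi(s)^\top y$. Then
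\[
z=\rho^2y+\sum_sp(s)\phi(s)
\qquad\text{and}\qquad
\rho^2\|y\|_2^2+\|p\|_2^2=z^\top M_\phi^{-1}z\leq1 .
\]
So $\|p\|_1\leq R$, and $z$ is within distance $\rho$ of $\sum_sp(s)\phi(s)$. Taking the inner product with a vector from the other side of the cut turns this into an error of at most $\tau$ for $C_i$. For $G_i$ the error is then at most $2\tau+R\tau\leq3R\tau$. This is the inequality of Definition~\ref{def:cover} that corresponds to $\phi$.

Consequently, if $S$ does not cover $w$, then $z^\top M_\phi^{-1}z>1$ for some $\phi$. Adding $w$ to $S$ multiplies $\det M_\phi$ by $1+z^\top M_\phi^{-1}z>2$, and it decreases none of the other determinants. Each determinant lies between $\rho^{2N}$ and $(\operatorname{tr}M_\phi/N)^N\leq(\rho^2+4R)^N$. So each can double at most $N\log_2(1+16RN/\tau^2)$ times.\qed
\end{proof}

\section{Proofs of Lemma~\ref{lem:memory} and Theorem~\ref{thm:two}}\label{app:two}

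\begin{proof}[of Lemma~\ref{lem:memory}]
The bounds on states and constants are immediate. Measure time from the first input, and consider a timed run that follows the three phases. The second input comes at a time $1-\theta$ with $\theta\in[0,1]$, so $y$ is due at $(m+1)K+1-\theta$. The write phase ends by time $1+mK+\sum_jB_j<(m+1)K$, so $y$ cannot expire before the read phase. After the write phase, $x$ is due at $1+(m+1)K-V_1$.

Let $\Delta$ be the due time of $y$ minus that of $x$. We claim that $\Delta=V_i-\theta$ at the start of read round $i$. We have just seen this for $i=1$. If it holds for $i$, then by~\eqref{eq:digits} the sign of $\Delta$ is $\langle z_i\rangle$, and $1\leq|\Delta|<K$. Hence $b=z_i$. The timer that expires first is restarted with at least $K$, so the other timer expires next. The round changes $\Delta$ by $-\langle z_i\rangle e_i$, which proves the claim. Thus $\pi_w$ is unique and its last output is $A(w^t)$.

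It follows that every feasible run is a prefix of some $\pi_w$, possibly continued by one unlisted action and then by inputs in the sink. The unlisted action is an input, or a timeout of $x$ where an input was expected. For $\theta=1/2$, timer $x$ expires only at integer times and $y$ only at half-integer times, and each input can be placed strictly between its neighboring events. So $\M[A]$ is race-avoiding. Each state of the zone machine other than the sink is determined by one of the $O(L2^m)$ prefixes of the runs $\pi_w$. Finally, the actions and updates of feasible runs do not depend on $A$, which affects only one output. This gives the last claim.\qed
\end{proof}

Let $\omega_w$ be the timed trace of $\pi_w$ in which $\theta=1/2$ and $w_j$ arrives $1/(j+2)$ after the preceding timeout. The times of its inputs have pairwise distinct fractional parts.

Now let $m=2\mu$, and write $w=uv$ with $|u|=|v|=\mu$. Let $A^*$ be a program, of any width, such that $A^*(w^t)=1$ if and only if $u=v$. Put $\M^*=\M[A^*]$.

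\begin{lemma}\label{lem:cut}
Let $\Hy$ be an MMT with fewer than $2^{\mu/(2t+1)}$ states. For some $w$, the trace $\omega_w$ of $\M^*$ is not a timed trace of $\Hy$. Likewise, for some $w$, no feasible run of $\Hy$ has the symbolic word and the outputs of the run $\pi_w$ of $\M^*$.
\end{lemma}

\begin{proof}
Suppose that one of the two claims fails. For each $w$, we then have a run of $\Hy$ with the same inputs, outputs, and timeout positions as $\pi_w$. Let $x'$ and $y'$ be the timers updated by its first and second transition. They do not depend on $w$.

A timeout can restart only its own timer. So every timeout can be traced back, through timeouts of the same timer, to an input that started this timer. A symbolic word identifies that input by its pointers. The trace $\omega_w$ identifies it by the fractional part of the time, since constants are integers. In both cases, the run of $\Hy$ reads the action word of $\pi_w$ with $x,y$ renamed to $x',y'$.

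This action word consists of $2t+2$ segments: the start together with the writing of $u$, the writing of $v$, and then $t$ times the reading of $u$ and the reading of $v$. Odd segments depend only on $u$ and even segments only on $v$. By the pigeonhole principle, there are $u\neq u'$ such that the runs of $\Hy$ for $uu$ and $u'u'$ are in the same states at all $2t+1$ boundaries. Since $\Hy$ is deterministic, its run for $uu'$ follows the first run on odd segments and the second run on even ones. It therefore ends with output $1$, whereas $\M^*$ outputs $0$. This is a contradiction.\qed
\end{proof}

For $b\geq1$, let $T=(T_1,\dots,T_t)$ be a tuple of $b\times\mu$ matrices over $\mathbb F_2$. The program $A_T$ computes $T_r(u+v)$ while it reads the $r$-th copy of $w$, and accepts if all $t$ results are zero. It has width $2^b+1$. For every fixed $w$ and uniformly random $T$,
\begin{equation}\label{eq:hash}
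\Pr[A_T(w^t)\neq A^*(w^t)]\leq2^{-bt}.
\end{equation}

\begin{proposition}\label{prop:adv}
For every learner there are a tuple $T$ and a teacher for $\M[A_T]$ such that, with probability at least $1/2$, the learner fails to return a correct machine, or asks $2^{bt-1}$ queries, or constructs a hypothesis with at least $2^{\mu/(2t+1)}$ states. All counterexamples up to that point have length $O(\mu t)$.
\end{proposition}

\begin{proof}
The \emph{ideal teacher} answers observation queries for $\M^*$. It answers each hypothesis below the size bound with a counterexample from Lemma~\ref{lem:cut}. Fix the random choices of the learner, and run it against this teacher until it returns a machine or reaches one of the two bounds. If it returns a machine below the size bound, refute that machine by Lemma~\ref{lem:cut} as well.

By Lemma~\ref{lem:memory}, each answer, and the final refutation, remains valid for $\M[A_T]$ provided that $A_T(w^t)=A^*(w^t)$ for one word $w$. There are at most $2^{bt-1}$ such words, and they do not depend on $T$. By~\eqref{eq:hash}, everything remains valid for at least half of the tuples $T$. By averaging, some $T$ has this property for at least half of the learner's random choices. The teacher for $\M[A_T]$ gives the ideal teacher's answer whenever it is valid, and any valid answer otherwise.\qed
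\end{proof}

\begin{proof}[of Theorem~\ref{thm:two}]
Take $\mu=(2t+1)bt$, so that Proposition~\ref{prop:adv} forces time at least $2^{bt-1}$. By Lemma~\ref{lem:memory}, the targets have $O(bt^32^b)$ states, constants of $O(bt^3)$ bits, and zone machines with $2^{O(bt^2)}$ states. The counterexamples have length $O(bt^3)$.

For the first item, let $b=1$ and $t=\Theta(n^{1/3})$.

For the second item, suppose that $Z$ is not bounded by a polynomial. Let $t$ be any constant and $b=\lfloor\frac12\log_2n\rfloor$. For large $n$, the targets and the counterexamples have size at most $n$. The zone machines have $n^{O(t^2)}$ states, which is at most $Z(n)$ for infinitely many $n$. For these $n$, learning takes time $\Omega(n^{t/2})$. As $t$ is arbitrary, no learner is polynomial. The converse is the result of~\cite{BGPSV}.\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:crypto}}\label{app:crypto}

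By Barrington's theorem~\cite{Barrington89}, a circuit of fan-in two and depth $d$ is equivalent to a branching program of width $5$ with at most $4^d$ instructions, each of which reads one input bit. Let each instruction use its own copy of $w$, and pad with idle copies. We obtain programs $A_s$ of width $5$ with $A_s(w^t)=F_s(w)$, where $t$ is polynomial in $m$ and does not depend on the key $s$.

\subsection{Timers}

Suppose that there is a polynomial learner that succeeds with probability at least $2/3$. Given an oracle $F$, we run the learner for the number of steps it is allowed on the machines $\M[A_s]$ with counterexamples $\omega_w$.
\begin{itemize}
\item We answer each observation query with at most one oracle call, by Lemma~\ref{lem:memory}.
\item When the learner submits or returns a hypothesis, we draw $m$ random words $w$. For each, we check that the hypothesis contains $\omega_w$ with last output $F(w)$ and not with last output $1-F(w)$. If all checks pass, we stop and answer ``pseudorandom''. Otherwise, a failed check provides a counterexample.
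\item If the learner stops or runs out of time before any hypothesis has passed, we answer ``random''.
\end{itemize}
If $F=F_s$, we act as a valid teacher until we stop. A correct hypothesis passes all checks, so we answer ``pseudorandom'' with probability at least $2/3$. If $F$ is a random function, then except with negligible probability all drawn words are new, and each hypothesis passes with probability at most $2^{-m}$. So we answer ``pseudorandom'' with negligible probability. This contradicts the assumption.

The argument also applies to test queries with $\xi\equiv1$, since the outcome of a test depends on at most one value $A(w^t)$. In place of $\omega_w$, use the test that has a step $(1/2,a,*)$ for each input $a$ of $\pi_w$ and a step $(2K,\bot,*)$ for each timeout, except that its last step requires the response $(\mathit{to},1)$. It has polynomial length, $\log\Lambda=O(L)$, and it is passed if and only if $A(w^t)=1$. The check is now whether the prediction is within $1/3$ of $F(w)$.

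\subsection{Clocks}

We keep the notation of Section~\ref{sec:memory}. For $0\leq j\leq m$, put $P_j=2e_1+\sum_{h>j}B_h$, and note that $P_0<K/2$. Given a program $A$ and a pattern $\gamma\in\{\mathsf X,\mathsf Y\}^m$, we define a DTA $\mathcal D[A,\gamma]$ over $\bits$ with clocks $x$ and $y$. A word is rejected when no transition applies.

Each event has a type that is determined by its number. Event $1$ has type $\mathsf Y$, and events $2,\dots,m+1$ have the types $\gamma$. They are followed by $m$ write rounds and $L$ read rounds, each consisting of an $\mathsf X$-event and a $\mathsf Y$-event. Time zero counts as $\mathsf X$-event number $0$. Clock $x$ is reset at $\mathsf X$-events and clock $y$ at $\mathsf Y$-events.

Consider event number $h$, and let $h_{\mathsf X}$ and $h_{\mathsf Y}$ be the numbers of the preceding events of the two types. If the event has type $\mathsf X$, its guard is $x=(h-h_{\mathsf X})K$, so it takes place at time $hK$. If it has type $\mathsf Y$, write its time as $hK+p$ and call $p$ its \emph{offset}. At that moment
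\[
x=(h-h_{\mathsf X})K+p\qquad\text{and}\qquad y=(h-h_{\mathsf Y})K+p-p',
\]
where $p'$ is the previous offset. So a bound on $|p|$ is a guard on $x$, and a prescribed \emph{shift} $p-p'$ is a guard on $y$. The guards of the $\mathsf Y$-events are as follows.
\begin{description}
\item[Start.] Event $1$ requires $|p|<P_0$. The $\mathsf Y$-events of the pattern require shift $0$.
\item[Write.] In round $j$, the $\mathsf X$-event carries a letter $w_j$. The $\mathsf Y$-event requires shift $\langle w_j\rangle B_j$ and $|p|<P_j$.
\item[Read.] In round $i$, the $\mathsf Y$-event has one transition for each bit $b$. It requires shift $-\langle b\rangle e_i$ and $|p|<e_i$, and it feeds $b$ to $A$.
\end{description}
All other events carry the letter $0$. A location records the event number, the pending letter $w_j$ if there is one, and the state of $A$. The automaton accepts after the last event if $A$ accepts. It is deterministic and acyclic, with $O(LW)$ locations and $O(L)$-bit constants.

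\begin{lemma}\label{lem:zones}
Every path of $\mathcal D[A,\gamma]$ from the initial location is feasible, and its zone depends only on its length.
\end{lemma}

\begin{proof}
All offsets satisfy $|p|<K/2$, so the guards never conflict with the order of the events. After the start phase, the offset can be any number in $(-P_0,P_0)$. In every round, the bound on $|p|$ decreases by exactly the absolute value of the shift, because $P_{j-1}-P_j=B_j$, $P_m=2e_1$, and $e_{i-1}=2e_i$. Hence, if all offsets within the old bound are possible before a round, then all offsets within the new bound are possible after it, whichever transitions are taken. Finally, the clock values after an event are a function of the latest offset, and this function depends only on the number of the event.\qed
\end{proof}

For $w\in\bits^m$, define the \emph{honest word} of $w$ as follows. Its first $m+1$ events have letter $0$ and take place at times $K,2K,\dots,(m+1)K$. Its write rounds carry $w$, and its read rounds use the shifts for $b=z_i$. This word depends neither on $\gamma$ nor on $A$.

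\begin{lemma}\label{lem:honest}
The honest word of $w$ is accepted if and only if $A(w^t)=1$. Any timed word that is not honest is accepted for at most one pattern $\gamma$.
\end{lemma}

\begin{proof}
Suppose that the first offset is $0$. The letters $w$ determine all times in the write rounds. The guards of these rounds hold because $\sum_jB_j<2e_1$, and the last offset is $V_1$. If the offset before read round $i$ is $V_i$, then by~\eqref{eq:digits} the choice $b=z_i$ gives the offset $V_{i+1}$, with $|V_{i+1}|<e_i$. The other choice gives $|p|>e_i$ and is impossible. So the honest word is the only word with first offset $0$ and letters $w$ that reaches the last event, and on this word $A$ receives $w^t$.

An accepted word that is not honest therefore has a nonzero first offset. For $2\leq h\leq m+1$, event $h$ then takes place at time $hK$ if and only if it has type $\mathsf X$. So the word determines $\gamma$.\qed
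\end{proof}

By Lemma~\ref{lem:zones}, the automata $\mathcal D[A_s,\gamma]$ belong to the second class of Theorem~\ref{thm:crypto}. We use the same distinguisher as for timers, with honest words in place of the traces $\omega_w$. A membership query is answered by $F(w)$ if it is the honest word of $w$, and by ``reject'' if it is not honest.

This simulation does not involve $\gamma$. Let $F=F_s$, and let $\gamma$ be uniformly random. By Lemma~\ref{lem:honest}, each answer is wrong for $\mathcal D[A_s,\gamma]$ with probability at most $2^{-m}$. So, except with negligible probability, we act as a valid teacher, and we answer ``pseudorandom'' with probability at least $2/3-o(1)$. For a random function $F$, we do so with negligible probability, as before. This completes the proof of Theorem~\ref{thm:crypto}.\qed

\end{document}
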